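\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The exact order of the empirical Wasserstein error\\ for every distribution on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_n$ be the empirical measure of $n$ independent observations from a distribution $\mu$ on $\R$. We determine, up to absolute constants, all the moments of the Wasserstein distance $W_p(\mu_n,\mu)$, for every $\mu$, every $n$ and every $1\leqslant p\leqslant\infty$. The same constants work for the distance attached to any symmetric convex cost. No density, shape or support condition is imposed. The answer is expressed through the increments of the quantile function on dyadic blocks and through the overshoot of $\mu$ beyond two extreme quantiles. For fixed $p<\infty$ the mean reduces to a single integral. As an application, the empirical measure is locally minimax at every distribution on the line, up to a factor of order $p$ which cannot be improved.

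\medskip
\noindent\texttt{Wasserstein distances, Empirical quantiles, Two-sided bounds, Convex costs,}\\
\texttt{Local minimax risk}.\\
62G30, 60E15, 60B10, 62C20
\end{abstract}

\section{Introduction}

\subsection{Motivation}

How far is a distribution $\mu$ on $\R$ from the empirical measure $\mu_n$ of an i.i.d.\ sample? For the distance $W_1$, Bobkov and Ledoux \cite{BL} gave a complete answer: an explicit functional of $\mu$ and $n$ that bounds $\E W_1(\mu_n,\mu)$ from both sides. This case is special, because $W_1$ is the $L^1$ distance between distribution functions and its mean is an integral of binomial mean deviations. For $p>1$ the rate also reacts to gaps in the support, to zeros of the density and to singular parts. The difficulty of bounding $W_p$ without strong assumptions, even on the line, is pointed out in \cite{DMP}. Our aim is to give a two-sided answer for all $\mu$ and all $p$, including $p=\infty$.

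The closest earlier work is the memoir \cite{BL}. It characterizes the standard rate $n^{-1/2}$ by the finiteness of an integral $J_p(\mu)$, and gives two-sided bounds on $\E W_p^p$ for log-concave laws. It also contains general upper and lower bounds in terms of increments of the quantile function, and the functional $H_p$ below is of that type. Limit laws for $W_1$ and $W_2$ are found in \cite{BGM,BGU}. Mean and deviation bounds under moment or covering assumptions, in more general spaces, are given in \cite{FG,WB,DFM}; they are not meant to be attained by each distribution. For $W_\infty$ on the line, bounds are given in \cite{BL}, and in \cite{LLL} under conditions on the density. We know of no published bound that is sharp for every law when $p=\infty$, or uniformly in $p$, or uniformly in the order of the moment.

Our proof separates the extreme quantiles from the others, as is customary for weighted quantile processes \cite{CH,BGU}. A Gaussian approximation of the quantile process is not available without smoothness. Instead we cut the central zone into dyadic blocks and compare the oscillations of the uniform empirical process on these blocks, from above and from below, with functions of independent random variables. The rest follows known patterns. The description of norms of independent variables by truncated Orlicz sums is as in \cite{MS}, and the split of a moment into a median and a weak moment is as in \cite{LT}.

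\subsection{Setting}

Let $Q$ be the left-continuous quantile function of $\mu$ and let $U,U_1,\dots,U_n$ be independent and uniform on $(0,1)$. We take $X=Q(U)$ and $X_i=Q(U_i)$, and we write $Q_n$ for the quantile function of $\mu_n=n^{-1}\sum_i\delta_{X_i}$.

For a convex cost $\rho$, the Luxemburg norm of a function $f$ on a measure space is
\[
\|f\|_\rho=\inf\Big\{\lambda>0:\int\rho(|f|/\lambda)\leqslant1\Big\}.
\]
The distance $W_\rho(\mu,\mu')$ is the infimum of $\|X-X'\|_\rho$ over all couplings of $\mu$ and $\mu'$, see \cite{St}. The monotone coupling minimizes every convex function of $X-X'$ in mean \cite{CSS}, so that
\begin{equation}\label{W}
W_\rho(\mu_n,\mu)=\|Q_n-Q\|_\rho ,
\end{equation}
the norm being taken on $(0,1)$. The cost $\rho(x)=x^p$ gives $W_p$. The cost equal to $0$ on $[0,1]$ and to $+\infty$ elsewhere gives $W_\infty$.

Throughout, $c$ and $C$ are positive \emph{absolute} constants whose values may vary, and $x\asymp y$ means $cy\leqslant x\leqslant Cy$. We make no attempt to optimize them. We write $\bar t=\min(t,1-t)$.

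\subsection{Overview}

The main result, Theorem \ref{main}, has the form
\[
\big(\E W_\rho(\mu_n,\mu)^r\big)^{1/r}\asymp M+S+T .
\]
Here $M$ accounts for the typical fluctuations of the central quantiles, $S$ for their deviations of probability about $e^{-r}$, and $T$ for the extremes. Two consequences can be stated without further notation. The first one describes the mean for fixed $p$. Put
\[
\delta_n(t)=\frac12\min\Big(\bar t,\sqrt{\bar t/n}\Big),\qquad
H_p(\mu,n)=\Big(\int_0^1\big(Q(t+\delta_n(t))-Q(t-\delta_n(t))\big)^p\,dt\Big)^{1/p}.
\]
This is a weighted modulus of continuity of $Q$, of the kind introduced by Ditzian and Totik \cite{DT}.

\begin{proposition}\label{fixedp}
For all $1\leqslant p<\infty$, all $n\geqslant1$ and every $\mu$ with a finite $p$-th moment,
\[
c\,H_p(\mu,n)\leqslant\E W_p(\mu_n,\mu)\leqslant\big(\E W_p^p(\mu_n,\mu)\big)^{1/p}\leqslant Cp\,H_p(\mu,n).
\]
\end{proposition}

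The second one says that no estimator does much better than $\mu_n$, even if it knows the distribution up to a factor $2$. Let $\mathcal N(\mu)$ be the set of probability measures $\mu'$ with $\mu/2\leqslant\mu'\leqslant2\mu$.

\begin{proposition}\label{minimax}
Under the same conditions,
\[
c\,H_p(\mu,n)\leqslant\inf_{\widehat\mu}\sup_{\mu'\in\mathcal N(\mu)}\E_{\mu'}W_p(\widehat\mu,\mu')
\leqslant\sup_{\mu'\in\mathcal N(\mu)}\E_{\mu'}W_p(\mu'_n,\mu')\leqslant Cp\,H_p(\mu,n).
\]
The infimum runs over all estimators built from $\mu$ and $n$ independent observations of law $\mu'$.
\end{proposition}

Section \ref{sec:hyp} lists the assumptions and defines $M$, $S$ and $T$. Section \ref{sec:main} contains the main theorem and examples. Statistical applications are discussed in Section \ref{sec:app}, and Section \ref{sec:proofs} is devoted to the proofs.

\section{Assumptions and notation}\label{sec:hyp}

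\subsection{Assumptions $(C)$ and $(I)$}

We impose the following two conditions.
\begin{itemize}
\item[$(C)$] The cost $\rho:[0,\infty)\to[0,\infty]$ is convex and lower semicontinuous, $\rho(0)=0$, and $\rho$ is neither identically $0$ nor identically $+\infty$ on $(0,\infty)$.
\item[$(I)$] $\|X\|_\rho<\infty$.
\end{itemize}
Condition $(I)$ is no restriction, since without it $W_\rho(\mu_n,\mu)=\infty$ for every sample. For $W_\infty$ it means that the support is bounded.

\subsection{Blocks}

Let $\nu$ be the measure on $(0,1)$ such that $\nu([s,t))=Q(t)-Q(s)$. For $j\geqslant0$ put
\[
a_j=2^{-j},\qquad m_j=na_j,\qquad h_j=\sqrt{a_j/n}.
\]
The left and right \emph{blocks} of level $j\geqslant1$ are
\[
B_j^-=[a_{j+1},a_j),\qquad B_j^+=[1-a_j,1-a_{j+1}).
\]
They form a partition of $(0,1)$. For a block $B$ of level $j$ we write $a_B$, $m_B$, $h_B$ for $a_j$, $m_j$, $h_j$. Thus $h_B$ is the standard size of the error of the uniform empirical distribution function on $B$. The increments of $Q$ inside $B$ are
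\[
\Delta_B(t,h)=\nu\big(B\cap[t,t+h)\big),\qquad t\in\R,\ h\geqslant0,
\]
and the cost of a shift by $s$ standard units is measured by
\[
I_B(s,\lambda)=\int_\R\rho\Big(\frac{\Delta_B(t,sh_B)}{\lambda}\Big)\,dt,\qquad s\geqslant0,\ \lambda>0 .
\]

\subsection{The three terms}

Fix the order $r\geqslant1$ of the moment. Let $J$ be the largest $j\geqslant1$ with $m_j\geqslant144\,r$, or $J=0$ if there is none. Put $a=a_{J+1}$, so that $a\leqslant1/2$ and $na<144\,r$. The blocks of level at most $J$ are called \emph{central}. They form a partition $\mathcal B$ of $[a,1-a)$. For a vector $x=(x_B)_{B\in\mathcal B}$ with non-negative coordinates and Euclidean norm $|x|$, set
\[
F(x)=\inf\Big\{\lambda>0:\sum_{B\in\mathcal B}I_B(x_B,\lambda)\leqslant1\Big\}.
\]
The two central terms are
\begin{align}
M&=\inf\Big\{\lambda>0:\sum_{B\in\mathcal B}\ \sum_{s=1}^\infty e^{-s^2}\min\big(I_B(s,\lambda),1\big)\leqslant1\Big\},\label{M}\\
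S&=\max\big\{F(x):\ x\in\{0,1,2,\dots\}^{\mathcal B},\ |x|^2\leqslant r\big\}.\label{S}
\end{align}
Both are finite and deterministic, and both vanish if $J=0$. Next consider the overshoots
\[
Y^-=(Q(a)-X)_+,\qquad Y^+=(X-Q(1-a))_+,\qquad Y=Y^-+Y^+ .
\]
Define $Y_i$ in the same way from $X_i$, and let $\|Y\|_{\rho,n}=\inf\{\lambda>0:n^{-1}\sum_i\rho(Y_i/\lambda)\leqslant1\}$ be the empirical norm. The extreme term is
\begin{equation}\label{T}
T=\|Y\|_\rho+\big(\E\|Y\|_{\rho,n}^r\big)^{1/r}.
\end{equation}

\begin{remark}\label{remT}
Often $T\asymp\|Y\|_\rho$. This holds for $W_p$ when $r\leqslant p\leqslant\infty$, by Jensen's inequality. It also holds for every cost when $r=1$. Indeed, if $y=\|Y\|_\rho>0$, convexity gives
\[
\|Y\|_{\rho,n}\leqslant y\Big(1+\frac1n\sum_{i=1}^n\rho(Y_i/y)\Big),
\]
and the right side has mean at most $2y$. For $W_p$ and $q=r/p>1$, the term $T$ is evaluated by Lata\l a's formula \cite{La} for i.i.d.\ non-negative variables,
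\[
\Big\|\sum_{i=1}^nY_i^p\Big\|_{L^q}\asymp\sup\Big\{\frac qs\Big(\frac nq\Big)^{1/s}\|Y^p\|_{L^s}:\ \max(1,q/n)\leqslant s\leqslant q\Big\}.
\]
For other costs and $r>1$ we leave $T$ in the form (\ref{T}).
\end{remark}

\section{Statement of the results}\label{sec:main}

\begin{theorem}\label{main}
Assume $(C)$ and $(I)$. For all $n\geqslant1$ and $1\leqslant r<\infty$,
\[
c\,(M+S+T)\leqslant\big(\E W_\rho(\mu_n,\mu)^r\big)^{1/r}\leqslant C\,(M+S+T),
\]
where $c$ and $C$ do not depend on $\mu$, $\rho$, $n$ or $r$. Moreover,
\begin{align*}
\PP\big(W_\rho(\mu_n,\mu)>C(M+S+T)\big)&\leqslant e^{-r},\\
\PP\big(W_\rho(\mu_n,\mu)\geqslant c(M+S+\|Y\|_\rho)\big)&\geqslant e^{-Cr}.
\end{align*}
\end{theorem}

For $W_\infty$ the formula only involves the largest increments $\omega_B(s)=\sup_t\Delta_B(t,sh_B)$.

\begin{corollary}\label{infty}
Let $\mu$ have bounded support, and define $a$ and $\mathcal B$ with $r=1$. Then
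\[
\E W_\infty(\mu_n,\mu)\asymp\big(Q(a)-Q(0+)\big)+\big(Q(1-)-Q(1-a)\big)+M',
\]
where
\[
M'=\inf\Big\{\lambda>0:\sum_{B\in\mathcal B}\ \sum_{s=1}^\infty e^{-s^2}1_{\{\omega_B(s)>\lambda\}}\leqslant\frac13\Big\}.
\]
\end{corollary}

\begin{example}
The term $M$ can dominate the other two. Let $\mu$ have density $2x$ on $(0,1)$, so that $Q(t)=\sqrt t$. For a block of level $j$, the $L^p$ norm of $\Delta_B(\cdot,sh_B)$ is at most $Cs2^{-j/p}n^{-1/2}$. It is of this order for left blocks when $s\leqslant\sqrt{m_j}/4$. For $r=1$ we thus have $S+T\leqslant Cn^{-1/2}$, while about $\min(p,\log n)$ blocks contribute equally to (\ref{M}). Hence, uniformly in $n$ and $1\leqslant p\leqslant\infty$,
\[
\E W_p(\mu_n,\mu)\asymp\sqrt{\frac{\log\big(2+\min(p,\log n)\big)}{n}} .
\]
For $r=p\leqslant n/288$ the term $S$ gives $(\E W_p^p(\mu_n,\mu))^{1/p}\asymp\sqrt{p/n}$. So the $p$-th moment does not give the order of the mean when $p$ is large.
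\end{example}

\begin{example}
Let $Q$ be the Cantor function and $\gamma=\log2/\log3$. The law $\mu$ is purely atomic, with support $[0,1]$. The function $\Delta_B(\cdot,h)$ has integral $h\nu(B)$ and is bounded by $Ch^\gamma$. For $h\leqslant1$ it vanishes outside a set of measure $Ch^{1-\gamma}$. Proposition \ref{fixedp} and Lemma \ref{LemHA} below then show that, for fixed $p$, the mean $\E W_p(\mu_n,\mu)$ has exact order $n^{-\gamma/2-(1-\gamma)/(2p)}$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Optimality at each distribution}

Feldman, McMillan, Sivakumar and Talwar \cite{FMST} study estimation in $W_1$ from an instance-wise point of view: an estimator is compared with one that is told a small neighbourhood of the true law. They show that a suitably modified empirical measure is approximately optimal in this sense. Propositions \ref{fixedp} and \ref{minimax} give such a statement on the line for the empirical measure itself and for every finite $p$, with no logarithmic loss. The risk of $\mu_n$ at $\mu$ is at most $Cp$ times the minimax risk over $\mathcal N(\mu)$.

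The order $p$ is optimal, here and in Proposition \ref{fixedp}. Let $\mu$ be the standard exponential law, $n\leqslant e^p$ and $r=1$. Since $a\geqslant1/(2n)$, Theorem \ref{main} gives
\[
\E W_p(\mu_n,\mu)\geqslant c\|Y^+\|_{L^p}=c\big(a\,\E X^p\big)^{1/p}\geqslant cp .
\]
On the other hand $H_p(\mu,n)\leqslant\log3$, and the constant estimator $\widehat\mu=\mu$ has error at most $\log2$ on $\mathcal N(\mu)$.

\subsection{Sliced distances}

Let $\pi$ be a law on $\R^d$ with a finite $p$-th moment and let $\pi^\theta$ be its projection on a unit vector $\theta$. The sliced cost $SW_p^p(\pi_n,\pi)$ is the average of $W_p^p(\pi_n^\theta,\pi^\theta)$ over the sphere. Integrating Proposition \ref{fixedp} shows that $(\E\,SW_p^p(\pi_n,\pi))^{1/p}$ lies between $c$ and $Cp$ times
\[
\Big(\int H_p(\pi^\theta,n)^p\,d\theta\Big)^{1/p}.
\]
The constants do not depend on the dimension, and no regularity of the projections is needed.

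\section{Proofs}\label{sec:proofs}

We use three standard tools.
\begin{itemize}
\item The Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Ma}, referred to as DKW. The empirical distribution function of $\ell$ i.i.d.\ variables is at uniform distance more than $x$ from the true one with probability at most $2e^{-2\ell x^2}$.
\item Gaussian concentration \cite{LT}. Let $g$ be a standard Gaussian vector. A $1$-Lipschitz function of $g$ exceeds its mean by $x$ with probability at most $e^{-x^2/2}$. The same bound holds for the probability that $g$ is at distance more than $x$ from a set of Gaussian measure at least $1/2$.
\item Successive quantile coupling. Suppose that each term of an adapted sequence is, given the past, stochastically smaller (resp.\ larger) than a fixed law. Then the sequence can be coupled below (resp.\ above) independent variables with these laws.
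\end{itemize}

\subsection{The general case}

We prove Theorem \ref{main}. Write $W=W_\rho(\mu_n,\mu)$.
\smallskip

\noindent\textbf{Step 0.} Let $G$ be the empirical distribution function of $U_1,\dots,U_n$. We have $Q_n(t)=Q(V_t)$, where $V_t$ is the order statistic of rank $\lceil nt\rceil$, and $V_t\leqslant u$ if and only if $t\leqslant G(u)$. For a Borel set $B\subset(0,1)$ define
\[
f_B(t)=\nu\big\{u\in B:\ \min(u,G(u))<t\leqslant\max(u,G(u))\big\}.
\]
Then $|Q_n-Q|=f_{(0,1)}$. Since $f_B$ is additive in $B$, (\ref{W}) becomes
\begin{equation}\label{split}
W=\Big\|f_{(0,a)}+\sum_{B\in\mathcal B}f_B+f_{[1-a,1)}\Big\|_\rho .
\end{equation}
All terms are non-negative. Hence $W$ is at least the norm of any partial sum.

The number $F(x)$ is the norm of the function $(B,t)\mapsto\Delta_B(t,x_Bh_B)$ on $\mathcal B\times\R$. This norm is unchanged if we translate in $t$ separately for each $B$. Moreover,
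\begin{equation}\label{add}
\Delta_B(t,h+h')=\Delta_B(t,h)+\Delta_B(t+h,h').
\end{equation}
Thus $F$ is non-decreasing in each coordinate and $F(x+x')\leqslant F(x)+F(x')$.

Let $\one$ be the vector of ones and $\lambda>M$. By (\ref{M}), $\sum_B\min(I_B(1,\lambda),1)\leqslant e$. So at most two blocks have $I_B(1,\lambda)>1$, and each of them contributes at most $S$ to $F(\one)$. By convexity of $\rho$, the other blocks together contribute at most $e\lambda$. Therefore
\begin{equation}\label{F1}
F(\one)\leqslant eM+2S .
\end{equation}
For $x\ne0$ take $k=\lceil|x|/\sqrt r\rceil$. Then $F(x)\leqslant kF(x/k)\leqslant k(S+F(\one))$, as one sees by taking integer parts of the coordinates of $x/k$. This gives
\begin{equation}\label{Fx}
F(x)\leqslant3\Big(1+\frac{|x|}{\sqrt r}\Big)(M+S).
\end{equation}

Finally let $\mathcal F_j$ be generated by $(G(u))_{u\geqslant a_j}$ and put $N_j=nG(a_j)$. Given $\mathcal F_j$, the sample points in $(0,a_j]$ are distributed as $N_j$ independent uniform points. Lemmas \ref{LemUp} and \ref{LemLow} are written for closed left blocks. Their versions for right blocks follow by replacing $U_i$ with $1-U_i$.
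\smallskip

\noindent\textbf{Step 1.} We start with the two extreme zones.

\begin{lemma}\label{LemExt}
The $L^r$ norm of $\|f_{(0,a)}+f_{[1-a,1)}\|_\rho$ is at most $2T$. Conversely,
\[
\PP\big(W\geqslant\|Y\|_\rho/2\big)\geqslant e^{-288r}\qquad\text{and}\qquad T\leqslant C\|W\|_{L^r}.
\]
\end{lemma}

\noindent\textbf{Proof.} The quantile function of $-Y^-$ is $\min(Q-Q(a),0)$, and its increments are given by the restriction of $\nu$ to $(0,a)$. So $f_{(0,a)}$ is the absolute difference between the empirical and true quantile functions of $-Y^-$. By the triangle inequality,
\begin{equation}\label{tri}
\big|\,\|Y^-\|_{\rho,n}-\|Y^-\|_\rho\big|\leqslant\|f_{(0,a)}\|_\rho\leqslant\|Y^-\|_{\rho,n}+\|Y^-\|_\rho .
\end{equation}
The same holds for $Y^+$ and $f_{[1-a,1)}$, and the first claim follows.

With probability $(1-a)^n\geqslant e^{-2na}\geqslant e^{-288r}$ no $U_i$ falls in $(0,a)$. Then $\|Y^-\|_{\rho,n}=0$ and $W\geqslant\|Y^-\|_\rho$. The same is true for $Y^+$, and one of the two norms is at least $\|Y\|_\rho/2$. This proves the second claim, hence $\|Y\|_\rho\leqslant C\|W\|_{L^r}$. Lastly, (\ref{tri}) gives $\|Y\|_{\rho,n}\leqslant2W+2\|Y\|_\rho$. $\quad\square$
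\smallskip

If $J=0$ the proof of the moment bounds is complete. We now assume $J\geqslant1$.
\smallskip

\noindent\textbf{Step 2.} We bound all the block oscillations at once. Put
\[
Z_j=\sup_{a_{j+1}\leqslant u\leqslant a_j}\frac{|G(u)-u|}{h_j},\qquad\bar Z_j=\min(Z_j,\sqrt{m_j}),
\]
and, for $g=(g_0,\dots,g_J)$,
\[
\zeta_j(g)=\sum_{i=0}^j2^{1-(j-i)/2}\,(2+|g_i|).
\]
Vectors indexed by $1\leqslant j\leqslant J$ are regarded as vectors indexed by $\mathcal B$ that vanish on right blocks.

\begin{lemma}\label{LemUp}
There is a coupling with a standard Gaussian vector $g$ such that $\bar Z_j\leqslant\zeta_j(g)$ for $1\leqslant j\leqslant J$. Moreover $\|F(\bar Z)\|_{L^r}\leqslant C(M+S)$.
\end{lemma}

\noindent\textbf{Proof.} \textbf{(i)} For $j\geqslant0$ let $D_j=|G(a_j)-a_j|/h_j$ and $\bar D_j=\min(D_j,\sqrt{m_j})$, so that $D_0=0$. Define
\[
\eta_j=1_{\{D_j<\sqrt{m_j}\}}\ \sup_{a_{j+1}\leqslant u\leqslant a_j}\frac{|G(u)-uG(a_j)/a_j|}{h_j}.
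\]
This variable is $\mathcal F_{j+1}$-measurable. On $\{D_j<\sqrt{m_j}\}$ we have $0<N_j<2m_j$. Since $nh_j=\sqrt{m_j}$, DKW yields
\[
\PP(\eta_j>x\mid\mathcal F_j)\leqslant\min(1,2e^{-x^2})\leqslant\PP(2+|g_j|>x).
\]
We may therefore assume that $\eta_j\leqslant2+|g_j|$ for all $j$, with independent standard normal $g_j$. We claim that
\[
\bar D_{j+1}\leqslant\bar D_j/\sqrt2+\sqrt2\,\eta_j,\qquad\bar Z_j\leqslant\bar D_j+\eta_j .
\]
If $D_j\geqslant\sqrt{m_j}$, both inequalities hold because of the truncation. Otherwise they follow from $h_j=\sqrt2\,h_{j+1}$ and
\[
G(u)-u=\frac u{a_j}\big(G(a_j)-a_j\big)+\Big(G(u)-\frac u{a_j}G(a_j)\Big).
\]
Iterating them gives $\bar Z_j\leqslant\zeta_j(g)$.
\smallskip

\noindent\textbf{(ii)} The weights $2^{1-l/2}$, $l\geqslant0$, add up to less than $7$. Hence $g\mapsto\zeta(g)$ is $7$-Lipschitz for the Euclidean norms and $\E\zeta_j(g)\leqslant21$. Consequently
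\begin{equation}\label{zeta}
\PP(\zeta_j(g)>21+7x)\leqslant e^{-x^2/2},\qquad x\geqslant0 .
\end{equation}
Let $k_j=\lceil\zeta_j(g)/70\rceil$. If $k_j=s\geqslant2$ then $\zeta_j(g)>35s$, so (\ref{zeta}) gives $\PP(k_j=s)\leqslant e^{-s^2}/2$. For $\lambda>M$ we get from (\ref{M})
\[
\E\sum_{j=1}^J1_{\{k_j\geqslant2\}}\min\big(I_{B_j^-}(k_j,\lambda),1\big)\leqslant\frac12 .
\]
Let $\Omega$ be the set of $g$ for which this sum is less than $1$. Its Gaussian measure is at least $1/2$. On $\Omega$ none of the minima is equal to $1$, so $F(k)\leqslant\lambda+F(\one)$ and
\[
F(\zeta(g))\leqslant70\,(\lambda+F(\one)).
\]

\noindent\textbf{(iii)} For any $g$ and any $g'\in\Omega$, subadditivity and (\ref{Fx}) give
\[
F(\zeta(g))\leqslant70\,(\lambda+F(\one))+3\Big(1+\frac{7|g-g'|}{\sqrt r}\Big)(M+S).
\]
The distance from $g$ to $\Omega$ has $L^r$ norm at most $C\sqrt r$. We conclude by (\ref{F1}), letting $\lambda$ decrease to $M$. $\quad\square$
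\smallskip

\noindent\textbf{Step 3.} We deduce the upper bounds. For $B=B_j^-$ the definition of $f_B$ implies
\begin{equation}\label{fB}
f_B(t)\leqslant\Delta_B(t-Z_jh_j,\,2Z_jh_j).
\end{equation}
Call $j$ good if $Z_j\leqslant\sqrt{m_j}/4$, that is $Z_jh_j\leqslant a_j/4$, and bad otherwise. For good $j$ we have $Z_j=\bar Z_j$, and $f_{B_j^-}$ vanishes outside $[a_j/4,5a_j/4]$. A point belongs to at most three of these intervals. By convexity of $\rho$ and (\ref{fB}),
\[
\Big\|\sum_{j\text{ good}}f_{B_j^-}\Big\|_\rho\leqslant3F(2\bar Z)\leqslant6F(\bar Z).
\]
By Lemma \ref{LemUp}, the right side has $L^r$ norm at most $C(M+S)$.

For bad $j$ we use (\ref{fB}) and (\ref{Fx}), which give
\[
\|f_{B_j^-}\|_\rho\leqslant3\big(1+2Z_j/\sqrt r\big)(M+S).
\]
By Lemma \ref{LemUp} and (\ref{zeta}), $j$ is bad with probability at most $Ce^{-cm_j}$. We also have $Z_j\leqslant\sqrt{m_j}\,(1+N_j/m_j)$. Since $\E e^{N_j}\leqslant e^{2m_j}$ and $m_j\geqslant r$, it holds $\|N_j\|_{L^{2r}}\leqslant Cm_j$. The Minkowski and Cauchy--Schwarz inequalities now yield
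\[
\Big\|\sum_{j\text{ bad}}\|f_{B_j^-}\|_\rho\Big\|_{L^r}\leqslant C(M+S)\sum_{j=1}^J\sqrt{\frac{m_j}r}\,e^{-cm_j/r}\leqslant C(M+S),
\]
because the numbers $m_j/r$ form a geometric sequence of ratio $1/2$.

Adding the right blocks and the extreme zones in (\ref{split}), we obtain $\|W\|_{L^r}\leqslant C(M+S+T)$. The upper deviation bound follows from Markov's inequality.
\smallskip

\noindent\textbf{Step 4.} For the lower bounds we force $G(u)-u$ to be large, with a constant sign, on a whole block. Let $E_j(s)$ be the event that
\[
\inf_{a_{j+1}\leqslant u\leqslant a_j}(G(u)-u)\geqslant sh_j\qquad\text{or}\qquad\sup_{a_{j+1}\leqslant u\leqslant a_j}(G(u)-u)\leqslant-sh_j .
\]
It belongs to $\mathcal F_{j+1}$. Put $\sigma_j=\sqrt{m_j}/6$, and note that $\sigma_j\geqslant2\sqrt r\,2^{(J-j)/2}$ for $j\leqslant J$.

\begin{lemma}\label{LemLow}
For $1\leqslant j\leqslant J$ and $1\leqslant s\leqslant\sigma_j$, we have $\PP(E_j(s)\mid\mathcal F_{j-1})\geqslant e^{-42s^2}$.
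\end{lemma}

\noindent\textbf{Proof.} \textbf{(i)} Put $m=2m_j$ and $\delta=s/(2\sqrt{m_j})\leqslant1/12$. In the variable $v=u/a_{j-1}$ the closed block becomes $[1/4,1/2]$, and $n(u\pm sh_j)=m(v\pm\delta)$.

Condition on $\mathcal F_{j-1}$. If $N_{j-1}\geqslant m$, keep $\ell=\lceil m\rceil$ of the points in $(0,a_{j-1}]$, chosen at random. Otherwise add independent uniform points until there are $\ell=\lfloor m\rfloor$. In both cases $m_j\leqslant\ell\leqslant3m_j$. Let $K$ be the empirical distribution function of these $\ell$ points in the variable $v$. Then $nG(u)\geqslant mK(v)$ in the first case and $nG(u)\leqslant mK(v)$ in the second. So it is enough to bound from below, for each sign, the probability of
\[
E^\pm=\big\{\pm(K(v)-v)\geqslant\delta\ \text{ for all }v\in[1/4,1/2]\big\}.
\]

\noindent\textbf{(ii)} Let $\psi$ vanish at $0$ and $1$, equal $3\delta$ on $[1/4,1/2]$, and be affine on the two remaining intervals. Then $|\psi'|\leqslant1$ and $\int_0^1\psi'^2=54\delta^2$. Suppose that the $\ell$ points are drawn from the density $1\pm\psi'$ instead of the uniform one. By DKW, $E^\pm$ then has probability at least $1-2e^{-8\ell\delta^2}\geqslant1/2$. The Cauchy--Schwarz inequality gives
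\[
\frac14\leqslant\PP(E^\pm)\,(1+54\delta^2)^\ell\leqslant\PP(E^\pm)\,e^{81s^2/2},
\]
and the lemma follows. $\quad\square$
\smallskip

For $B=B_j^-$, let $\kappa_B$ be the largest integer $1\leqslant s\leqslant\sigma_j$ such that $E_j(s)$ occurs, or $0$ if there is none. Define $\kappa_B$ symmetrically for right blocks, and write $\sigma_B=\sigma_j$. By the definition of $f_B$, this function dominates a translate of $\Delta_B(\cdot,\kappa_Bh_B)$. Since $\rho$ is superadditive, (\ref{split}) gives
\begin{equation}\label{Wk}
W\geqslant F(\kappa).
\end{equation}
Divide $\mathcal B$ into four classes according to the side and to the parity of the level. By Lemma \ref{LemLow}, within any one class we can couple the $\kappa_B$ above independent integer variables $0\leqslant\xi_B\leqslant\sigma_B$ such that
\begin{equation}\label{xi}
\PP(\xi_B\geqslant s)=e^{-42s^2}\qquad\text{for all integers }0\leqslant s\leqslant\sigma_B .
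\end{equation}

\noindent\textbf{Step 5.} We recover $S$ and $M$ from (\ref{Wk}) and (\ref{xi}).
\smallskip

\noindent\textbf{(i)} Let $x$ attain the maximum in (\ref{S}). Its restriction $x'$ to one of the classes satisfies $F(x')\geqslant S/4$. As $x_B\leqslant\sqrt r\leqslant\sigma_B$, we obtain
\begin{equation}\label{lowS}
\PP(W\geqslant S/4)\geqslant e^{-42|x'|^2}\geqslant e^{-42r}.
\end{equation}

\noindent\textbf{(ii)} Suppose $M>0$ and take $\lambda=M/2$. The double sum in (\ref{M}) then exceeds $1$. Its terms with $s>\sigma_B$ add up to at most $4\sum_{i\geqslant0}e^{-4\cdot2^i}<1/2$. Group the other terms according to $k=\lceil s/14\rceil\leqslant\sigma_B$. By (\ref{add}) and convexity,
\[
I_B(s,\lambda)\leqslant I_B(14k,\lambda)\leqslant I_B(k,\lambda/14).
\]
If $k\geqslant2$ then $s>7k$. So in every group the weights $e^{-s^2}$ add up to at most $Ce^{-42k^2}$, which by (\ref{xi}) is at most $C\,\PP(\xi_B=k)$. Hence there are a class $\mathcal C$ and an absolute constant $c_1\in(0,1)$ such that
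\[
\Sigma=\sum_{B\in\mathcal C}\min\big(I_B(\xi_B,\lambda/14),1\big)\qquad\text{satisfies}\qquad\E\Sigma\geqslant2c_1 .
\]
The summands are independent and lie in $[0,1]$, so $\E\Sigma^2\leqslant(\E\Sigma)^2+\E\Sigma$. The Paley--Zygmund inequality gives $\PP(\Sigma\geqslant c_1)\geqslant c$. On this event $F(\xi)\geqslant c_1\lambda/14$, again by convexity of $\rho$. Thus
\begin{equation}\label{lowM}
\PP(W\geqslant cM)\geqslant c .
\end{equation}
Both lower bounds of Theorem \ref{main} follow from (\ref{lowS}), (\ref{lowM}) and Lemma \ref{LemExt}. $\quad\square$

\subsection{The case $p=\infty$}

We prove Corollary \ref{infty}. Take $r=1$. The function $\Delta_B(\cdot,h)$ is left-continuous, so its supremum is also its essential supremum. Hence $\min(I_B(s,\lambda),1)=1_{\{\omega_B(s)>\lambda\}}$ and $S=\max_B\omega_B(1)$. By Remark \ref{remT}, $T\asymp\|Y\|_{L^\infty}$, which gives the first two terms. It remains to show that $M'\asymp\max(M,S)$.

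Since $1/3<e^{-1}$, we have $M'\geqslant\max(M,S)$. Conversely let $\lambda>\max(M,S)$ and suppose that $\omega_B(s)>2\lambda$. By (\ref{add}), $k=\lceil s/2\rceil$ satisfies $\omega_B(k)>\lambda$. Then $k\geqslant2$, so $e^{-s^2}\leqslant e^{-5}e^{-k^2}$. Each $k$ comes from two values of $s$. The sum defining $M'$ is therefore at most $2e^{-5}<1/3$ at the level $2\lambda$, and $M'\leqslant2\lambda$. $\quad\square$

\subsection{The case of a fixed exponent}

We prove Proposition \ref{fixedp}.
\smallskip

\noindent\textbf{Step 0.} We now use the blocks of all levels. Put
\[
\varphi_B(h)=\|\Delta_B(\cdot,h)\|_{L^p(\R)},\qquad d_B=\min(a_B,h_B),\qquad\alpha_B=\varphi_B(d_B),\qquad A=\Big(\sum_B\alpha_B^p\Big)^{1/p}.
\]
By (\ref{add}), $\varphi_B$ is non-decreasing and subadditive. We have $d_B=h_B$ when $m_B\geqslant1$, in particular for central blocks. Since $B$ has length $a_B/2$, the number $b_B=\nu(B)a_B^{1/p}$ satisfies
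\begin{equation}\label{b}
b_B/2\leqslant\varphi_B(a_B)\leqslant2b_B .
\end{equation}

\begin{lemma}\label{LemHA}
We have $A/4\leqslant H_p(\mu,n)\leqslant12A$.
\end{lemma}

\noindent\textbf{Proof.} The number $H_p(\mu,n)$ is the $L^p$ norm of $t\mapsto\nu(L_t)$, where $L_t=[t-\delta_n(t),t+\delta_n(t))$. Every $u\in L_t$ satisfies $\bar t/2\leqslant\bar u\leqslant3\bar t/2$. So $L_t$ meets at most six blocks, and for each of them $\bar t\leqslant2a_B$ and $\delta_n(t)\leqslant d_B$. Thus $\nu(L_t)$ is at most a sum of six terms $\Delta_B(t-d_B,2d_B)$, which gives the upper bound.

Conversely, if $u\in B$ and $|t-u|\leqslant d_B/8$, then $\bar t\geqslant3a_B/8$ and $\delta_n(t)>d_B/8$. Hence $\nu(L_t)\geqslant\sum_B\Delta_B(t-d_B/8,d_B/4)$. We conclude by superadditivity of $x^p$ and by $\varphi_B(d_B/4)\geqslant\alpha_B/4$. $\quad\square$
\smallskip

\noindent\textbf{Step 1.} For the lower bound we take $r=1$. By (\ref{F1}), the central blocks contribute $F(\one)\leqslant C(M+S)$ to $A$. For the other blocks, $\alpha_B\leqslant2b_B$ by (\ref{b}). If $j>J$, then $Y\geqslant\nu(B_j^\pm)$ on the event $\{U\in B_{j+1}^\pm\}$. These events are disjoint and have probability $a_j/4$. Hence $\sum_{B\notin\mathcal B}b_B^p\leqslant4\,\E Y^p$. By Theorem \ref{main},
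\[
A\leqslant C(M+S+T)\leqslant C\,\E W_p(\mu_n,\mu).
\]

\noindent\textbf{Step 2.} For the upper bound we take $r=p$. For central blocks and integer $s$ we have $I_B(s,\lambda)\leqslant(s\alpha_B/\lambda)^p$. It follows that $S\leqslant\sqrt p\,A$. Since $\sum_ss^pe^{-s^2}\leqslant(C\sqrt p)^p$, it also follows that $M\leqslant C\sqrt p\,A$. Finally $T=2\|Y\|_{L^p}$, and by symmetry it is enough to bound $Y^-$. We have
\[
Y^-\leqslant\sum_{j>J}\nu(B_j^-)\,1_{\{U<a_j\}} .
\]
Write $b_j$ and $\alpha_j$ for the quantities attached to $B_j^-$. The term of index $j$ has $L^p$ norm $b_j$.

If $m_j\geqslant1$, then $a_j=\sqrt{m_j}\,h_j$ and (\ref{b}) give $b_j\leqslant4\sqrt{m_j}\,\alpha_j$. Since $m_{J+1}<144p$, these terms contribute at most $C\sqrt p\,A$.

If $m_j<1$, then $b_j\leqslant2\alpha_j$. On $\{U\in B_k^-\}$, the sum of these terms is at most
\[
2a_k^{-1/p}\sum_{j\leqslant k}2^{-(k-j)/p}\alpha_j .
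\]
By Young's convolution inequality, their sum has $L^p$ norm at most $2(1-2^{-1/p})^{-1}A\leqslant4pA$.

Thus $M+S+T\leqslant CpA$. Theorem \ref{main} and Lemma \ref{LemHA} complete the proof. $\quad\square$

\subsection{The local minimax risk}

We prove Proposition \ref{minimax}, keeping the notation of the previous subsection.
\smallskip

\noindent\textbf{Step 1.} Let $\mu'\in\mathcal N(\mu)$ and $\Gamma(u)=\int_0^u\frac{d\mu'}{d\mu}(Q(v))\,dv$, extended by the identity outside $[0,1]$. The quantile function of $\mu'$ is $Q\circ\Gamma^{-1}$. Both $\Gamma$ and $\Gamma^{-1}$ are $2$-Lipschitz and fix $0$ and $1$. So if $\Gamma(B)$ meets a block $B'$, the levels of $B$ and $B'$ differ by at most $2$, and $d_{B'}\leqslant4d_B$. Denoting by $\Delta'$ and $A'$ the quantities attached to $\mu'$, we get
\[
\Delta'_{B'}(t,d_{B'})\leqslant\sum_{B:\ \Gamma(B)\cap B'\ne\emptyset}\Delta_B\big(\Gamma^{-1}(t),8d_B\big).
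\]
Each such sum has at most ten terms, and each $B$ occurs in at most ten sums. The change of variable $t=\Gamma(u)$ gives $A'\leqslant CA$. The upper bound follows from Lemma \ref{LemHA} and Proposition \ref{fixedp} applied to $\mu'$.
\smallskip

\noindent\textbf{Step 2.} For the lower bound we use Assouad's hypercube method \cite{Ts}. For a left block let $B^*=[a_B/4,3a_B/2]$, and for a right block take the mirror image. Let $\psi_B$ be the continuous function that equals $d_B/8$ on $B$, vanishes outside $B^*$ and is affine on the two remaining intervals. Then
\[
|\psi_B'|\leqslant\frac12,\qquad\int\psi_B'^2=\frac{3d_B^2}{32a_B}\leqslant\frac3{32n}.
\]
Divide the blocks into six classes according to the side and to the level modulo $3$. Within a class the intervals $B^*$ are disjoint. Let $\mathcal C$ be a finite subset of one class with $A_{\mathcal C}=(\sum_{B\in\mathcal C}\alpha_B^p)^{1/p}>0$.

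For $\theta\in\{0,1\}^{\mathcal C}$, let $P_\theta$ be the law on $(0,1)$ with distribution function $\Gamma_\theta(u)=u+\sum_B\theta_B\psi_B(u)$. Its density lies in $[1/2,3/2]$, so its image $\mu_\theta$ under $Q$ belongs to $\mathcal N(\mu)$. The quantile function of $\mu_\theta$ is $Q\circ\Gamma_\theta^{-1}$. Its restriction to $B^*$ depends only on $\theta_B$, and the two possible restrictions differ at $t$ by
\[
\nu\{u:\ u<t\leqslant u+\psi_B(u)\}\geqslant\Delta_B(t-d_B/8,\,d_B/8).
\]
Their distance in $L^p(B^*)$ is therefore at least $\alpha_B/8$.
\smallskip

\noindent\textbf{Step 3.} Given an estimator $\widehat\mu$, let $\widehat\theta_B$ designate the restriction that is closer in $L^p(B^*)$ to the quantile function of $\widehat\mu$. Then
\[
W_p(\widehat\mu,\mu_\theta)\geqslant\frac{A_{\mathcal C}}{16}\,R^{1/p},\qquad R=A_{\mathcal C}^{-p}\sum_{B\in\mathcal C}\alpha_B^p\,1_{\{\widehat\theta_B\ne\theta_B\}}\in[0,1].
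\]
Let $\theta'$ be obtained from $\theta$ by changing one coordinate from $0$ to $1$. The chi-square divergence of $P_{\theta'}^{\otimes n}$ from $P_\theta^{\otimes n}$ is at most $e^{3/32}-1$, so their total variation distance is less than $1/2$. The same bound holds for the laws of the observations. Hence, when $\theta$ is uniform on the hypercube, each $\widehat\theta_B$ is wrong with probability at least $1/4$, and $\E R^{1/p}\geqslant\E R\geqslant1/4$.

The minimax risk is thus at least $A_{\mathcal C}/64$. The supremum of $A_{\mathcal C}$ over all choices of $\mathcal C$ is at least $A/6$, and Lemma \ref{LemHA} concludes the proof. $\quad\square$

\end{document}
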